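\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{{\bm A}}
\newcommand{\bsigma}{{\bm\sigma}}
\newcommand{\btau}{{\bm\tau}}
\newcommand{\bupsilon}{{\bm\upsilon}}
\newcommand{\bphi}{{\bm\varphi}}
\newcommand{\bpsi}{{\bm\psi}}
\newcommand{\bomega}{{\bm\omega}}
\newcommand{\trans}[1]{\xrightarrow{#1}}

\title{A short proof of the pumping-like lemma\\
for languages over infinite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Danieli's pumping-like lemma for one-register
alternating finite-memory automata. A suffix of the input assigns a type
to each register value, namely, the set of states from which the suffix
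is accepted. Counting types yields two suffixes which, after a renaming,
no relevant register value can tell apart. Pumping consists of repeatedly
substituting the longer one for the shorter.

The proof does not compare or simulate runs, and it pumps accepted and
rejected words alike.
\end{abstract}

\section{Introduction}
\label{s: introduction}

\emph{Finite-memory automata}, introduced by Kaminski and
Francez~\cite{KaminskiF94}, read words over an \emph{infinite} alphabet.
They keep input letters in finitely many registers and can only test
letters for equality. Among their \emph{alternating} variants, the
one-register model stands out: it is closed under the Boolean operations
and still has a decidable emptiness problem~\cite{DemriL09,GenkinKP14}.

The classical pumping lemma fails already without
alternation~\cite[Example~3]{KaminskiF94}, but it can be recovered if the
copies of the pumped pattern may be renamed,
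see~\cite{NakanishiTS23,DanieliAfl26}. For one-register alternating
automata, a lemma of this kind was proved by
Danieli~\cite{Danieli26,DanieliFull}: near the end of every long accepted
word there is a pattern that can be pumped by the powers of one
permutation of the alphabet. Its consequences include semi-linearity of
the set of lengths of accepted words.

The simplest earlier proof we know is that
of~\cite[Section~7]{DanieliFull}. It fixes an accepting run and summarizes
its sets of configurations, treating separately the register values that
occur in the remaining suffix and those that do not. It then introduces a
four-clause relation between sets of configurations, shows that the
relation is a simulation by renaming each branch of the run individually,
and assembles from four pieces a permutation that satisfies the clauses.

The main result of this paper is a proof that needs no such summaries,
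relation, or simulation. It rests on two changes.
\begin{itemize}
\item
In place of the configurations that a run \emph{reaches}, we consider all
configurations from which a suffix \emph{is accepted}. These depend on the
suffix alone, so all letters outside the suffix behave in the same way.
Consequently, simulation can be replaced with equality.
\item
We count letters in one fixed infinite set $\Gamma$ with an infinite
complement. A comparison of counts then gives an injection of $\Gamma$
into itself, and the inverse of \emph{any} permutation that extends this
injection and fixes the constants pumps the word.
\end{itemize}

The other ingredients are known. From~\cite{Danieli26,DanieliFull} we keep
the plan of comparing two suffixes, the bound obtained from the lemmas of
Dickson and K\"onig, and the idea of inverting a matching of letters with
the help of infinitely many fresh ones. Evaluating an alternating
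automaton from right to left is classical over finite
alphabets~\cite{BrzozowskiL80,ChandraKS81}, and counting register values
by sets of states goes back at least to~\cite{DemriL09}. The only result
that our proof uses without proving it is K\"onig's infinity lemma.

Section~\ref{s: afma} recalls the model, and
Section~\ref{s: pumping lemma} states the pumping lemma. The proof is in
Section~\ref{s: proof}. We close, in Section~\ref{s: remarks}, with remarks
on the number of registers and on the pumping constant.

\section{Alternating finite-memory automata}
\label{s: afma}

Our notation and definitions are those of~\cite{DanieliFull}.
\begin{itemize}
\item
The alphabet $\Sigma$ is an arbitrary infinite set.
\item
Words are written in boldface, and $\varepsilon$ is the empty word. A word
$\bomega$ has length $|\bomega|$ and set of letters $[\bomega]$.
\item
For $\Delta\subset\Sigma$, a \emph{$\Delta$-permutation} is a permutation
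of $\Sigma$ that fixes each letter of $\Delta$. It acts on words letter by
letter.
\end{itemize}

\begin{definition}
\label{d: afma}
A \emph{one-register alternating finite-memory automaton}
\[
\bA=\langle S,s_0,F,\Delta,\theta_0,\mu_\Delta,\mu_=,\mu_{\neq}\rangle
\]
consists of a finite set of states $S$, an initial state $s_0\in S$, a set
of accepting states $F\subseteq S$, a finite set of constants
$\Delta\subset\Sigma$, an initial register value
$\theta_0\in\Sigma\setminus\Delta$, and transition functions
\[
\mu_\Delta:S\times\Delta\to 2^{2^S},\qquad
\mu_=:S\to 2^{2^S},\qquad
\mu_{\neq}:S\to 2^{2^S\times 2^S}.
\]
\end{definition}

A \emph{configuration} is a pair
$(s,\theta)\in S\times(\Sigma\setminus\Delta)$. On reading a letter
$\sigma$, it splits into a set of configurations chosen from
\begin{equation}
\label{eq: successors}
\mu^{c}((s,\theta),\sigma)=
\begin{cases}
\{Q\times\{\theta\}:Q\in\mu_\Delta(s,\sigma)\}
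  &\text{if }\sigma\in\Delta,\\
\{Q\times\{\theta\}:Q\in\mu_=(s)\}
  &\text{if }\sigma=\theta,\\
\{(Q'\times\{\theta\})\cup(Q''\times\{\sigma\}):(Q',Q'')\in\mu_{\neq}(s)\}
  &\text{otherwise.}
\end{cases}
\end{equation}
For finite sets of configurations, $C\trans{\sigma}C'$ means that
$C'=\bigcup_{c\in C}D_c$ for some choice of sets
$D_c\in\mu^{c}(c,\sigma)$. A word $\sigma_1\cdots\sigma_n$ is
\emph{accepted from} $C_0$ if there is a run
\[
C_0\trans{\sigma_1}C_1\trans{\sigma_2}\cdots\trans{\sigma_n}C_n
\qquad\text{with}\qquad C_n\subseteq F\times\Sigma .
\]
The words accepted from $\{(s_0,\theta_0)\}$ form the language $L(\bA)$.

\begin{example}[{Cf.~\cite[Section~4]{DanieliFull}}]
\label{e: diff}
Let $S=F=\{q,p\}$, $s_0=q$, $\Delta=\emptyset$, and
\[
\mu_=(q)=\{\{q,p\}\},\quad
\mu_{\neq}(q)=\{(\{q\},\{p\})\},\quad
\mu_=(p)=\emptyset,\quad
\mu_{\neq}(p)=\{(\{p\},\emptyset)\}.
\]
Each input letter is stored by a branch in state $p$, which gets stuck if
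the letter comes again. So this automaton accepts the language
$L_{\mathrm{diff}}$ of words whose letters are pairwise distinct.
\end{example}

\section{Pumping lemma for alternating finite-memory automata}
\label{s: pumping lemma}

We prove the pumping lemma in the following form.

\begin{theorem}
\label{t: pumping}
From a one-register alternating finite-memory automaton $\bA$ one can
compute a constant $N_\bA$, depending only on the number of states, with
the following property. For every $\bsigma\in\Sigma^*$ of length at least
$N_\bA$, there are a decomposition $\bsigma=\btau\bupsilon\bphi$ and a
$\Delta$-permutation $\alpha$ such that
\begin{itemize}
\item $|\bupsilon\bphi|\leq N_\bA$,
\item $|\bupsilon|>0$, and
\item for all $k\geq0$, the word
\[
\bsigma_k=\btau\,\bupsilon\,\alpha(\bupsilon)\cdots
\alpha^k(\bupsilon)\,\alpha^k(\bphi)
\]
belongs to $L(\bA)$ if and only if $\bsigma$ does.
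\end{itemize}
\end{theorem}

For $\bsigma\in L(\bA)$, this is the main theorem
of~\cite{Danieli26,DanieliFull}. The ``if and only if'' form, familiar
from Jaffe's pumping lemma for regular languages~\cite{Jaffe78}, is what
the proof gives directly.

\section{Proof of Theorem~\ref{t: pumping}}
\label{s: proof}

There are three steps.
\begin{enumerate}
\item
We define the type of a letter with respect to a word, and observe that
suffixes giving the same types to the relevant letters are
interchangeable.
\item
We bound the number of suffixes needed to find two with comparable type
counts.
\item
We rename the longer of these suffixes so that it can be substituted for
the shorter, and repeat the substitution.
\end{enumerate}

\subsection{Types}

Let $\bA$ be as in Definition~\ref{d: afma}.

\begin{definition}
\label{d: type}
The \emph{type} $t_\bomega(\theta)\subseteq S$ of a letter
$\theta\in\Sigma\setminus\Delta$ with respect to a word $\bomega$ is
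defined by recursion on the word: $t_\varepsilon(\theta)=F$, and
$s\in t_{\sigma\bomega}(\theta)$ if and only if
\begin{equation}
\label{eq: type}
\begin{cases}
Q\subseteq t_\bomega(\theta)\text{ for some }Q\in\mu_\Delta(s,\sigma)
  &\text{if }\sigma\in\Delta,\\
Q\subseteq t_\bomega(\theta)\text{ for some }Q\in\mu_=(s)
  &\text{if }\sigma=\theta,\\
Q'\subseteq t_\bomega(\theta)\text{ and }Q''\subseteq t_\bomega(\sigma)
  \text{ for some }(Q',Q'')\in\mu_{\neq}(s)
  &\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

\begin{lemma}
\label{l: types}
Let $\bomega,\bomega',\bpsi\in\Sigma^*$ and
$\theta\in\Sigma\setminus\Delta$.
\begin{enumerate}
\item[(i)]
$s\in t_\bomega(\theta)$ if and only if $\bomega$ is accepted from
$\{(s,\theta)\}$.
\item[(ii)]
$t_{\alpha(\bomega)}(\alpha(\theta))=t_\bomega(\theta)$ for every
$\Delta$-permutation $\alpha$. In particular, $t_\bomega$ is constant
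outside $\Delta\cup[\bomega]$.
\item[(iii)]
Let $\Gamma\subseteq\Sigma\setminus\Delta$ and
$[\bpsi]\subseteq\Gamma\cup\Delta$. If $t_\bomega$ and $t_{\bomega'}$
agree on $\Gamma$, then so do $t_{\bpsi\bomega}$ and $t_{\bpsi\bomega'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W_\bomega=\{(s,\theta):s\in t_\bomega(\theta)\}$.
By~\eqref{eq: successors} and~\eqref{eq: type}, a configuration $c$ is in
$W_{\sigma\bomega}$ exactly when some member of $\mu^{c}(c,\sigma)$ is
included in $W_\bomega$. Hence a finite set $C$ is included in
$W_{\sigma\bomega}$ exactly when $C\trans{\sigma}C'$ for some
$C'\subseteq W_\bomega$. Since
$W_\varepsilon=F\times(\Sigma\setminus\Delta)$, induction on $|\bomega|$
shows that $C\subseteq W_\bomega$ exactly when $\bomega$ is accepted
from $C$.

(ii) The pairs $(\sigma,\theta)$ and $(\alpha(\sigma),\alpha(\theta))$
fall under the same case of~\eqref{eq: type}, and $\alpha(\sigma)=\sigma$
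in the first case. So the equality follows by induction on $|\bomega|$.
For the second assertion, let $\alpha$ transpose two letters outside
$\Delta\cup[\bomega]$.

(iii) For $\sigma\in\Gamma\cup\Delta$ and $\theta\in\Gamma$,
condition~\eqref{eq: type} evaluates $t_\bomega$ only at letters of
$\Gamma$. Thus agreement on $\Gamma$ is preserved as the letters of
$\bpsi$ are prepended one at a time.
\end{proof}

\subsection{Comparable vectors}

Next is the effective form of Dickson's lemma~\cite{Dickson1913} used
in~\cite[Section~7.1]{DanieliFull}, except that we allow the
entry~$\infty$. Vectors are compared coordinate by coordinate.

\begin{lemma}
\label{l: dickson}
Given $d$, one can compute $N$ such that, for every sequence
$v_0,\ldots,v_N$ with $v_i\in\{0,\ldots,i,\infty\}^d$, there are $i<j$
with $v_i\leq v_j$.
\end{lemma}

\begin{proof}
The finite sequences with $v_i\in\{0,\ldots,i,\infty\}^d$ and with no such
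pair $i<j$ form a finitely branching tree under the prefix order. Every
infinite sequence in $\mathbb N\cup\{\infty\}$ has an infinite
nondecreasing subsequence: keep picking a least term of the remaining
tail. Applying this to the $d$ coordinates in turn shows that the tree has
no infinite branch. By K\"onig's lemma~\cite{Konig26}, a finitely
branching tree with no infinite branch is finite. Compute the tree level
by level, and let $N$ be the length of its longest sequence.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{t: pumping}]
Let $N_\bA$ be the number given by Lemma~\ref{l: dickson} for $d=2^{|S|}$,
and let $|\bsigma|\geq N_\bA$. Choose a countably infinite set
$\Gamma\subseteq\Sigma\setminus\Delta$ with an infinite complement such
that $\theta_0\in\Gamma$ and $[\bsigma]\subseteq\Gamma\cup\Delta$.

\smallskip\noindent\emph{The decomposition.}
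For $0\leq i\leq N_\bA$ and $Q\subseteq S$, let $v_i(Q)$ be the number of
letters in $\Gamma$ that have type $Q$ with respect to the suffix of
$\bsigma$ of length $i$. By Lemma~\ref{l: types}(ii), all but at most $i$
letters of $\Gamma$ have the same type, so
$v_i(Q)\in\{0,\ldots,i,\infty\}$. Hence $v_i\leq v_j$ for some
$i<j\leq N_\bA$. Write $\bsigma=\btau\bupsilon\bphi$ with $|\bphi|=i$ and
$|\bupsilon\bphi|=j$. The first two clauses of the theorem hold.

\smallskip\noindent\emph{The permutation.}
Since $v_i\leq v_j$ and $\Gamma$ is countable, we can choose, type by
type, an injection $\beta:\Gamma\to\Gamma$ such that
\begin{equation}
\label{eq: beta}
t_{\bupsilon\bphi}(\beta(\theta))=t_\bphi(\theta)
\qquad(\theta\in\Gamma).
\end{equation}
The complements of $\Gamma$ and of $\beta(\Gamma)$ in
$\Sigma\setminus\Delta$ have the same cardinality, because the former is
infinite and the latter adds to it at most countably many letters. So
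$\beta$ extends to a $\Delta$-permutation. Let $\alpha$ be the inverse of
this permutation. From $\alpha^{-1}(\Gamma)\subseteq\Gamma$ we get
\begin{equation}
\label{eq: chain}
\Gamma\subseteq\alpha(\Gamma)\subseteq\alpha^2(\Gamma)\subseteq\cdots .
\end{equation}

\smallskip\noindent\emph{The substitution.}
Let $k\geq0$ and
$\bpsi=\btau\bupsilon\alpha(\bupsilon)\cdots\alpha^k(\bupsilon)$, so that
\[
\bsigma_k=\bpsi\,\alpha^k(\bphi)
\qquad\text{and}\qquad
\bsigma_{k+1}=\bpsi\,\alpha^{k+1}(\bupsilon\bphi).
\]
The two words that follow $\bpsi$ give the same types to the letters of
$\alpha^k(\Gamma)$. Indeed, for $\theta\in\Gamma$,
Lemma~\ref{l: types}(ii) and~\eqref{eq: beta} yield
\[
t_{\alpha^k(\bphi)}(\alpha^k(\theta))
=t_\bphi(\theta)
=t_{\bupsilon\bphi}(\alpha^{-1}(\theta))
=t_{\alpha^{k+1}(\bupsilon\bphi)}(\alpha^k(\theta)).
\]
By~\eqref{eq: chain}, $[\bpsi]\subseteq\alpha^k(\Gamma)\cup\Delta$ and
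$\theta_0\in\alpha^k(\Gamma)$. Therefore Lemma~\ref{l: types}(iii),
applied to the set $\alpha^k(\Gamma)$, gives
$t_{\bsigma_k}(\theta_0)=t_{\bsigma_{k+1}}(\theta_0)$. By
Lemma~\ref{l: types}(i), $\bsigma_k\in L(\bA)$ if and only if
$\bsigma_{k+1}\in L(\bA)$. Since $\bsigma_0=\bsigma$, the third clause
follows.
\end{proof}

The following example shows why types are matched on $\Gamma$ and not on
the whole alphabet.

\begin{example}
\label{e: diff pump}
For the automaton of Example~\ref{e: diff} and
$\bomega\in L_{\mathrm{diff}}$, the letters of $\bomega$ have type $\{q\}$
and all other letters have type $\{q,p\}$. Thus, for two suffixes of an
accepted word that differ in length, no permutation matches the types on
all of $\Sigma$. On $\Gamma$, however, we may take $\bphi=\varepsilon$,
let $\bupsilon$ be the last letter $\sigma$ of the word, and let $\beta$
be any injection of $\Gamma$ into $\Gamma\setminus\{\sigma\}$. Then
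$\alpha(\sigma)\notin\Gamma$, and so
$\alpha^{k+1}(\sigma)\notin\alpha^k(\Gamma)$. That is, each substitution
appends a new letter.
\end{example}

\section{Concluding remarks}
\label{s: remarks}

We have derived the pumping-like lemma from an equality of types, with
runs appearing only in Lemma~\ref{l: types}(i). The applications
in~\cite[Section~6]{DanieliFull}, namely, effective semi-linearity of
length sets and non-closure under reversal, concatenation, and Kleene
star, use the statement of the lemma and not its proof. They follow from
Theorem~\ref{t: pumping} in the same way.

\medskip\noindent
{\bf The number of registers.}
Having one register makes a type a function of a single letter, and this
is why comparing counts suffices for~\eqref{eq: beta}. With two registers,
types would be attached to pairs of letters, and the pumping lemma is then
false~\cite[Section~6]{DanieliFull}.

\medskip\noindent
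{\bf The size of $N_\bA$.}
As in~\cite{DanieliFull}, the constant comes from Dickson's lemma in a
dimension exponential in $|S|$. We claim no improvement in its size,
which is discussed in~\cite[Section~8]{DanieliFull}.

\end{document}
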